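\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{proof}[1][Proof]{\par\medskip\noindent{\bf #1.}}
{\hfill\rule{.5em}{1em}\par\medskip}
\newenvironment{rmk}{\par\medskip\noindent{\bf Remark.}}{\hfill$\Box$\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{A short proof of the surgery formula for the\\ equivariant Yamabe invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sung proved that the $G$-Yamabe invariant does not decrease under equivariant
surgery of codimension at least $3$ along a finite union of orbits. We give a
short proof. One explicit metric serves in all codimensions, and Hardy's
inequality absorbs its scalar curvature in the neck. The argument needs no
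Gromov--Lawson bending and no Yamabe minimizers, and it solves no differential
equation.
\end{abstract}

\section{Introduction}

On a closed surface the total scalar curvature is $4\pi$ times the Euler
characteristic, whatever the metric. In higher dimensions it depends on the
metric, and an invariant is extracted from it by a min-max procedure.

All manifolds below are smooth and may be disconnected. For a metric $g$ on a
closed manifold $M$ of dimension $n\geq 3$, with scalar curvature $s_g$, put
$$Q(g)=\vol_g(M)^{-\frac{n-2}{n}}\int_M s_g\,dV_g .$$
The infimum of $Q$ over the conformal class of $g$ is the \emph{Yamabe
constant} $Y(M,[g])$. The supremum of these constants is the \emph{Yamabe
invariant} $Y(M)$. It is at most the Yamabe constant $\Lambda_n$ of the round
sphere \cite{aubin}.

Exact values are hard to find, and in high dimensions the main tool is
surgery. Gromov and Lawson \cite{GL} and Schoen and Yau \cite{SY} showed that
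positivity of $Y$ survives surgery of codimension at least $3$. The first
quantitative results were the following.

\begin{thm}[Kobayashi \cite{koba}, Petean and Yun \cite{PY}]\label{old}
Let $M$ be obtained by gluing closed $n$-manifolds $M_1$ and $M_2$ along a
closed submanifold of codimension $q\geq3$ with trivial normal bundles. If
$q=n$ or $Y(M_1\sqcup M_2)\leq0$, then $Y(M)\geq Y(M_1\sqcup M_2)$.
\end{thm}
In the remaining case Ammann, Dahl and Humbert \cite{ADH} bound $Y(M)$ below by
the minimum of $Y(M_1\sqcup M_2)$ and a positive constant depending on $n$
and $q$.

Now let a compact Lie group $G$ act on $M$. Allowing only $G$-invariant metrics
in both the infimum and the supremum gives the \emph{$G$-Yamabe constant}
$Y(M,[g]_G)$ and the \emph{$G$-Yamabe invariant} $Y_G(M)\in(-\infty,\infty]$;
see \cite{ber,HV}. An action is \emph{locally transitive} if its orbits are
open. Our purpose is to give a simple proof of the following theorem.

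\begin{thm}[Sung \cite{sung}]\label{main}
Let $G$ act on closed $n$-manifolds $M_1$ and $M_2$, and let $3\leq q\leq n$.
Let $W$ be a closed locally transitive $G$-manifold of dimension $n-q$,
equivariantly embedded in $M_1$ and $M_2$ with isomorphic normal $G$-bundles.
Then every $G$-manifold $M$ obtained by gluing $M_1$ and $M_2$ equivariantly
along $W$ satisfies
$$
Y_G(M)\geq\begin{cases}
-\big(|Y_G(M_1)|^{n/2}+|Y_G(M_2)|^{n/2}\big)^{2/n}
   &\text{if } Y_G(M_1),Y_G(M_2)\leq0,\\
\min\big(Y_G(M_1),Y_G(M_2)\big)&\text{otherwise.}
\end{cases}
$$
\end{thm}
Sung states this for trivial normal bundles and remarks that his proof can be
adapted to the general case, which we treat directly.

His proof is the only earlier one we know. It first normalizes the metric near
$W$, using a continuity theorem for $G$-Yamabe constants. For $q<n$ it then
carries out a quantitative Gromov--Lawson bending and a homotopy of boundary
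metrics, takes a $G$-Yamabe minimizer, and excludes concentration of the
minimizer by means of a Neumann problem, following Joyce \cite{joyce}. The case
$q=n$ has a separate construction.

We dispense with these steps by giving up any uniform lower bound on the scalar
curvature. If $r$ is the radial coordinate around $W$, a curvature of size
$o(1)/r^2$ and of either sign is harmless, by Hardy's inequality in codimension
$q\geq3$. This bound is so weak that a convex combination of the given metric
with a model neck satisfies it. We then split an arbitrary invariant test
function into a part away from the neck and a part inside it, and estimate each
directly. Beyond elementary calculus we use only the Sobolev inequality in
$\R^q$ and O'Neill's formula.

The individual tools are known. Necks with Schwarzschild fibres, and
conjugation by their conformal factor, appear in Mazzieri's construction of
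constant scalar curvature metrics \cite{mazz}, where $W$ is embedded
isometrically in both summands. Logarithmic cut-offs and long necks go back, in
this subject, to Kobayashi \cite{koba}. The splitting is the IMS localization
formula \cite[Theorem 3.2]{CFKS}. That invariant functions obey better Sobolev
inequalities is a principle developed by Hebey and Vaugon \cite{HV2}; Sung's
proof also rests on this effect. What we add is the combination of these tools
with Hardy's inequality.

Section 2 constructs the metric, Section 3 proves the theorem, and Section 4
gives examples.

\section{Approximation of the metric}

Put $p=\frac{2n}{n-2}$, $a=4\frac{n-1}{n-2}$ and
$$E_g(u)=\int\big(a|du|_g^2+s_gu^2\big)\,dV_g .$$
For $u>0$ we have $Q(u^{p-2}g)=E_g(u)/\|u\|_p^2$. Hence the $G$-Yamabe constant
of $g$ is the largest number $\mu$ such that
\begin{equation}\label{def}
E_g(u)\geq\mu\|u\|_p^2\qquad\text{for all smooth invariant }u .
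\end{equation}
To pass from positive $u$ to arbitrary $u$, use $\sqrt{u^2+t}$ and let
$t\downarrow0$.

We describe the surgery on one closed $G$-manifold $M_0$, which in Theorem
\ref{main} is $M_1\sqcup M_2$. Let $\nu\to W$ be a $G$-vector bundle of rank
$q\geq3$ with an invariant inner product, and let $D$ be its closed unit disc
bundle. Let $\iota_\pm:D\to M_0$ be \emph{any} two disjoint equivariant tubular
neighbourhoods; they encode the identification of the normal bundles. Set
$r=|y|$ at $\iota_\pm(y)$, and $r=1$ outside the two tubes. For $0<\ep<1$, the
manifold $M$ is obtained by deleting $\{r<\ep\}$ and identifying $\iota_+(y)$
with $\iota_-(y)$ for $|y|=\ep$. With $I(y)=\ep^2y/|y|^2$, the map
\begin{equation}\label{chart}
y\longmapsto\begin{cases}\iota_+(y)&\text{if }|y|\geq\ep,\\
\iota_-(Iy)&\text{if }|y|\leq\ep\end{cases}
\end{equation}
identifies $\{\ep^2<|y|<1\}\subset\nu$ with $\{r<1\}\subset M$, and defines the
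smooth structure across the seam. A radial reparametrization shows that the
$G$-manifold $M$ does not depend on $\ep$.

Fix an invariant metric $g$ on $M_0$ and put $\mu=Y(M_0,[g]_G)$. Write $g_E$
for the Euclidean metric of the fibres of $\nu$. If $q=n$, so that $W$ is
finite, we may assume that
\begin{equation}\label{euc}
\iota_\pm^*g=(1+O(r))\,g_E ,
\end{equation}
in the sense of two-sided bounds between quadratic forms. Indeed, at the zero
section $\iota_\pm^*g=g_E(e^{-2A_\pm}\cdot,\cdot)$ with $A_\pm$ symmetric and
equivariant. Cut off the vector fields $y\mapsto A_\pm y$ by a function of $r$.
Their time-one flow is an equivariant diffeomorphism of $M_0$ with differential
$e^{A_\pm}$ at the zero sections. Pulling $g$ back by it gives (\ref{euc}) and
does not change $\mu$.

From now on $\delta>0$ is sufficiently small,
$$\ep=\delta^4,\qquad L=|\log\delta|,\qquad \tau=\frac{\log r}{\log\delta},$$
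and $C$ denotes constants independent of $\delta$ and of any test function. The
\emph{neck} is $N=\{r\leq\delta\}\subset M$. Under (\ref{chart}) it corresponds
to $\{\delta^7\leq|y|\leq\delta\}$.

On $\R^q\setminus\{0\}$ consider the Schwarzschild metric
$$\gamma=U^{\frac4{q-2}}g_E,\qquad U=1+(\ep/|y|)^{q-2}.$$
It is scalar flat because $U$ is harmonic, and it is invariant under $O(q)$ and
$I$. Choose, by averaging, an invariant metric $h$ on $W$ and an invariant
metric connection on $\nu$. Let $\hat g$ be the metric on $\nu\setminus W$ that
is $\gamma$ on the fibres and $h$ on the horizontal spaces, the two being
orthogonal. In coordinates $(x,y)$ given by a chart of $W$ and an orthonormal
frame of $\nu$,
\begin{equation}\label{model}
\hat g=h_{ij}(x)\,dx^idx^j+U^{\frac4{q-2}}\sum_\alpha
\big(dy^\alpha+\Gamma^\alpha_{i\beta}(x)y^\beta dx^i\big)^2 .
\end{equation}
This metric is $G$-invariant. It is also $I$-invariant, since $I$ commutes with
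parallel transport. So (\ref{chart}) makes it a smooth metric on
$\{r<1\}\subset M$, given by (\ref{model}) in each of the two tubes.

Fix a smooth function $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,2]$ and to
$1$ on $[3,\infty)$. Our invariant metric on $M$ is
$$g_\delta=(1-\chi(\tau))\,g+\chi(\tau)\,\hat g .$$
It equals $g$ where $r\geq\delta^2$ and $\hat g$ where $r\leq\delta^3$.

\begin{prop}\label{metric}
The metrics $g_\delta$ have the following properties.
\begin{description}
\item{(i)} On each tube $\{\ep\leq r\leq1\}$, the metrics $g_\delta$ and
$\hat g$ are uniformly equivalent to the fixed metric obtained by putting $U=1$
in (\ref{model}). In particular $\vol_{g_\delta}(M)\leq C$.
\item{(ii)} If $q=n$, then $g_\delta=(1+O(\delta))\,\hat g$ on $N$.
\item{(iii)} $|s_{g_\delta}|\leq C/(Lr^2)$ on $N$.
\end{description}
\end{prop}

\begin{proof}
Any two fixed metrics on $D$ are equivalent, and $1\leq U\leq2$ for $r\geq\ep$.
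This gives (i). For (ii), note that on $\{\delta^3\leq r\leq\delta\}$ both $g$
and $\hat g$ are $(1+O(\delta))g_E$.

For (iii), first let $r\leq\delta^3$, so that $g_\delta=\hat g$. The projection
to $(W,h)$ is a Riemannian submersion with totally geodesic, scalar flat fibres
\cite[9.59]{besse}. O'Neill's formula \cite[9.37]{besse} gives
$$s_{\hat g}=s_h-\tfrac14U^{\frac4{q-2}}\sum_{i,j}|R^\nu(e_i,e_j)y|^2,$$
where $R^\nu$ is the curvature of the connection and $(e_i)$ is
$h$-orthonormal. This is bounded, and $Lr^2\leq1$.

Now let $\delta^3\leq r\leq\delta$, and work in finitely many fixed charts
$(x,y)$. The coefficients of $g$, and the functions $h_{ij}$ and
$\Gamma^\alpha_{i\beta}y^\beta$, are bounded in $C^2$, while
$$r|\partial U|+r^2|\partial^2U|\leq C\delta,\qquad
r|\partial\tau|+r^2|\partial^2\tau|\leq C/L .$$
Since $r\leq\delta\leq1/L$, the product rule gives
$r|\partial g_\delta|+r^2|\partial^2g_\delta|\leq C/L$. By (i) the matrix of
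$g_\delta$ and its inverse are bounded. Therefore
$|s_{g_\delta}|\leq C(|\partial^2g_\delta|+|\partial g_\delta|^2)\leq C/(Lr^2)$.
\end{proof}

Integrals and norms on $M$ will refer to $g_\delta$ unless another metric is
indicated.

\begin{lem}[Hardy's inequality]\label{hardy}
Every smooth function $u$ on $M$ satisfies
$$\int_M\frac{u^2}{r^2}\leq C\int_M\big(|du|^2+u^2\big).$$
\end{lem}

\begin{proof}
Along a ray in one of the tubes put $f=(1-r)u$. Since $f(1)=0$,
$$(q-2)\int_\ep^1f^2r^{q-3}dr=-f(\ep)^2\ep^{q-2}-2\int_\ep^1ff'r^{q-2}dr .$$
Drop the boundary term and apply the Cauchy--Schwarz inequality to get
$$\int_\ep^1\frac{f^2}{r^2}\,r^{q-1}dr\leq
\frac4{(q-2)^2}\int_\ep^1(f')^2\,r^{q-1}dr .$$
Now use $u/r=f/r+u$ and $|f'|\leq|\partial_ru|+|u|$, and integrate over all
rays, using Proposition \ref{metric}(i). Outside the tubes $r=1$.
\end{proof}

\section{Proof of the main theorem}

We begin with the usual estimate for disjoint unions (compare
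\cite{koba,sung}). Write the right-hand side in Theorem \ref{main} as
$\Phi(Y_G(M_1),Y_G(M_2))$. The function $\Phi$ is continuous on
$(-\infty,\infty]^2$.

\begin{lem}\label{union}
$Y_G(M_1\sqcup M_2)\geq\Phi(Y_G(M_1),Y_G(M_2))$.
\end{lem}

\begin{proof}
Let $g_i$ be an invariant metric on $M_i$ with $G$-Yamabe constant $\mu_i$. For
invariant $u$ with $\|u\|_p=1$ put $t_i=\|u|_{M_i}\|_p^2$. Then
$t_1^{p/2}+t_2^{p/2}=1$ and
$$E_{g_1\sqcup g_2}(u)\geq\mu_1t_1+\mu_2t_2\geq\Phi(\mu_1,\mu_2).$$
The last step is H\"older's inequality if both $\mu_i\leq0$. It follows from
$t_1+t_2\geq1$ if both $\mu_i\geq0$, and from $t_i\leq1$ if the signs differ.
Now let $\mu_i\to Y_G(M_i)$.
\end{proof}

Theorem \ref{main} is thus a consequence of the next statement, in which the
two tubes may also lie in the same component of $M_0$.

\begin{thm}\label{surgery}
In the setting of Section 2, suppose that $G$ acts locally transitively on $W$.
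Then, for small $\delta$,
$$Y(M,[g_\delta]_G)\geq\mu-\frac{C}{|\log\delta|}.$$
As $g$ is arbitrary, it follows that $Y_G(M)\geq Y_G(M_0)$.
\end{thm}

We first treat functions that live in the neck.

\begin{lem}\label{neck}
Every smooth invariant function $u$ on $M$ that vanishes outside $N$ satisfies
$$a\int_M|du|^2\geq(\mu-C\delta)\|u\|_p^2 .$$
\end{lem}

\begin{proof}
By (\ref{chart}), regard $u$ as a function on $\nu$ supported in
$\{\delta^7\leq|y|\leq\delta\}$. Put $v=Uu$ and $m=\frac{2q}{q-2}$. On each
punctured fibre $F$, with $d$ denoting the differential along $F$,
\begin{equation}\label{conf}
\begin{aligned}
\int_F|u|^m\,dV_\gamma&=\int_F|v|^m\,dy,\\
\int_F|du|_\gamma^2\,dV_\gamma&=\int_FU^2|du|^2\,dy=\int_F|dv|^2\,dy .
\end{aligned}
\end{equation}
The last equality holds because
$|dv|^2=U^2|du|^2+\langle dU,d(Uu^2)\rangle$ and $U$ is harmonic.

Suppose $q=n$, so that $m=p$. Through $\iota_+$, $v$ is an invariant function
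on $M_0$ supported in $\{r\leq\delta\}$. This set has volume at most
$C\delta^n$, so (\ref{def}) and H\"older's inequality give
$$a\int_{M_0}|dv|_g^2\,dV_g\geq(\mu-C\delta^2)\|v\|_{L^p(g)}^2 .$$
Pass from $g$ to $g_E$ by (\ref{euc}), from $(v,g_E)$ to $(u,\hat g)$ by
(\ref{conf}), and from $\hat g$ to $g_\delta$ by Proposition \ref{metric}(ii).
Each side changes by a factor $1+O(\delta)$, which proves the claim.

Suppose $q<n$, so that $m>p$. We have $\vol_\gamma(F\cap N)\leq C\delta^q$.
Apply H\"older's inequality, then (\ref{conf}) and the Sobolev inequality
$\|v\|_m^2\leq C\int|dv|^2dy$ in $\R^q$. With
$\kappa=q(\frac2p-\frac2m)=\frac{2(n-q)}n>0$ we obtain
$$\|u\|_{L^p(F,\gamma)}^2\leq C\delta^\kappa\|u\|_{L^m(F,\gamma)}^2
\leq C\delta^\kappa\int_F|du|_\gamma^2\,dV_\gamma .$$
By local transitivity $W$ is a finite union of open orbits $W_j$. Since $u$ is
invariant, its fibre integrals are constant along each $W_j$. Choose a fibre
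$F_j$ over each $W_j$. Then Fubini's theorem and Proposition \ref{metric}(i)
give
$$\|u\|_p^2\leq C\sum_j\|u\|_{L^p(F_j,\gamma)}^2
\leq C\delta^\kappa\sum_j\int_{F_j}|du|_\gamma^2\,dV_\gamma
\leq C\delta^\kappa\int_M|du|^2 .$$
For small $\delta$ this is stronger than the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surgery}]
Write $E=E_{g_\delta}$, and let $u$ be a smooth invariant function on $M$ with
$\|u\|_p=1$. We must show that $E(u)\geq\mu-C/L$, so we may assume
$E(u)\leq\mu$. The volume is bounded, so $\int u^2\leq C$. Also
$|s_{g_\delta}|\leq C+C/(Lr^2)$ on all of $M$. Hence Lemma \ref{hardy} gives
$$a\int_M|du|^2\leq\mu+\int_M|s_{g_\delta}|u^2\leq C+\frac CL\int_M|du|^2 .$$
For small $\delta$ this bounds $\int|du|^2$, and Lemma \ref{hardy} then yields
\begin{equation}\label{apriori}
\int_M\frac{u^2}{r^2}\leq C .
\end{equation}

Let $\theta=\frac\pi2\chi(\tau+1)$. Then $\theta=0$ where $r\geq\delta$,
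$\theta=\frac\pi2$ where $r\leq\delta^2$, and $|d\theta|\leq C/(Lr)$. The
invariant functions $u_1=u\cos\theta$ and $u_2=u\sin\theta$ satisfy
$$u_1^2+u_2^2=u^2,\qquad|du_1|^2+|du_2|^2=|du|^2+u^2|d\theta|^2,$$
and therefore
$$E(u)=E(u_1)+a\int_M|du_2|^2
+\int_N\big(s_{g_\delta}u_2^2-a|d\theta|^2u^2\big).$$
The last integral is at least $-C/L$, by Proposition \ref{metric}(iii) and
(\ref{apriori}). The function $u_1$ is supported in $\{r\geq\delta^2\}$, where
$g_\delta=g$. It is thus a test function on $(M_0,g)$, and (\ref{def}) gives
$$E(u)\geq\mu\|u_1\|_p^2+a\int_M|du_2|^2-\frac CL .$$
If $\mu\leq0$ we are done, because $\|u_1\|_p\leq1$. If $\mu>0$, apply Lemma
\ref{neck} to $u_2$. Since $\|u_2\|_p\leq1$ and $\delta\leq1/L$, the triangle
inequality in $L^{p/2}$ gives
$$E(u)\geq\mu\big(\|u_1\|_p^2+\|u_2\|_p^2\big)-\frac CL
\geq\mu\|u_1^2+u_2^2\|_{p/2}-\frac CL=\mu-\frac CL .$$
\end{proof}

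\begin{rmk}
Local transitivity was used only in Lemma \ref{neck}, and that lemma is needed
only when $\mu>0$. Taking $G$ trivial, we have therefore also proved Theorem
\ref{old}.

The lemma, and with it Theorems \ref{main} and \ref{surgery}, also holds if $W$
is only assumed to contain no finite orbit. For this we quote \cite{HV2}: on a
closed Riemannian $G$-manifold $X$ of dimension $n$ without finite orbits,
there is $p'>p$ such that $\|w\|_{p'}^2\leq C\int_X(|dw|^2+w^2)$ for all smooth
invariant $w$. Take for $X$ the double of $D$, with a fixed invariant metric.
For $u$ as in the lemma put $w=\chi(3|y|/\ep)\,u$. It is supported in
$\{\frac23\ep\leq|y|\leq\delta\}$, where the metric of $X$ is uniformly
equivalent to $g_\delta$. Hence
$$\int_X(|dw|^2+w^2)\leq C\int_M\Big(|du|^2+\frac{u^2}{r^2}\Big)
\leq C\int_M|du|^2 ,$$
by Lemma \ref{hardy} and $\int u^2\leq\delta^2\int u^2/r^2$. H\"older's
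inequality now gives $\|w\|_p^2\leq C\delta^{2q(1/p-1/p')}\int_M|du|^2$. Since
$w=u$ on one half of the neck, and the other half is treated in the same way,
we get $\|u\|_p^2\leq o(1)\int_M|du|^2$, as required.
\end{rmk}

\section{Examples}

We use the bound of Hebey and Vaugon \cite{HV}: if the action on a closed
$n$-manifold $M$ has a fixed point, then $Y_G(M)\leq\Lambda_n$.

Let $G$ act orthogonally on $S^n$ with a fixed point. The round metric shows
that $Y_G(S^n)=\Lambda_n$. Let $W$ be an orbit of codimension at least $3$
other than that point, and let $M$ be the double of the complement of a thin
invariant tube around $W$. Then $M$ has a fixed point, and it is obtained by
gluing two copies of $S^n$ along $W$. So Theorem \ref{main} gives
$$Y_G(M)=\Lambda_n .$$

For $SO(n-q+1)$ acting on $\R^{n-q+1}\oplus\R^q$ through the first summand,
with $3\leq q<n$ and $W=S^{n-q}$, this is Sung's computation \cite{sung} for
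$M=S^{n-q+1}\times S^{q-1}$. For an example with nontrivial normal bundle, let
$SO(3)$ act by conjugation on the unit sphere $S^5$ of symmetric $3\times3$
matrices. The orthogonal projections of rank one form an orbit $W\cong\R P^2$
with nonorientable normal bundle, and the normalized identity matrix is fixed.
The resulting double has $SO(3)$-Yamabe invariant $\Lambda_5$.

\begin{thebibliography}{99}

\bibitem{ADH} B. Ammann, M. Dahl and E. Humbert, {\em Smooth Yamabe invariant
and surgery}, J. Differential Geom. {\bf 94} (2013), 1--58.

\bibitem{aubin} T. Aubin, {\em \'Equations diff\'erentielles non lin\'eaires et
probl\`eme de Yamabe concernant la courbure scalaire}, J. Math. Pures Appl.
{\bf 55} (1976), 269--296.

\bibitem{ber} L. B\'erard Bergery, {\em Scalar curvature and isometry group},
in Spectra of Riemannian Manifolds, Tokyo, 1983, 9--28.

\bibitem{besse} A. Besse, Einstein Manifolds, Springer-Verlag, 1987.

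\bibitem{CFKS} H. Cycon, R. Froese, W. Kirsch and B. Simon, Schr\"odinger
Operators, Springer-Verlag, 1987.

\bibitem{GL} M. Gromov and H. B. Lawson, {\em The classification of simply
connected manifolds of positive scalar curvature}, Ann. of Math. {\bf 111}
(1980), 423--434.

\bibitem{HV} E. Hebey and M. Vaugon, {\em Le probl\`eme de Yamabe
\'equivariant}, Bull. Sci. Math. {\bf 117} (1993), 241--286.

\bibitem{HV2} E. Hebey and M. Vaugon, {\em Sobolev spaces in the presence of
symmetries}, J. Math. Pures Appl. {\bf 76} (1997), 859--881.

\bibitem{joyce} D. Joyce, {\em Constant scalar curvature metrics on connected
sums}, Int. J. Math. Math. Sci. (2003), no. 7, 405--450.

\bibitem{koba} O. Kobayashi, {\em Scalar curvature of a metric with unit
volume}, Math. Ann. {\bf 279} (1987), 253--265.

\bibitem{mazz} L. Mazzieri, {\em Generalized connected sum construction for
constant scalar curvature metrics}, arXiv:math/0602471.

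\bibitem{PY} J. Petean and G. Yun, {\em Surgery and the Yamabe invariant},
Geom. Funct. Anal. {\bf 9} (1999), 1189--1199.

\bibitem{SY} R. Schoen and S.-T. Yau, {\em On the structure of manifolds with
positive scalar curvature}, Manuscripta Math. {\bf 28} (1979), 159--183.

\bibitem{sung} C. Sung, {\em Surgery and equivariant Yamabe invariant},
arXiv:math/0604387.

\end{thebibliography}
\end{document}
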